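\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fr}{\mathfrak r}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hD}{\hat D}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Ricci flows with large data]{Normalized Ricci flows with large data and Einstein fillings of arbitrary conformal infinities}
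\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normalized Ricci flow on asymptotically hyperbolic spin manifolds of dimension $n\ge4$, with an arbitrary conformal infinity and no pinching or non-degeneracy assumption. We show that a flow of finite mass with scalar curvature at least $-n(n-1)$ keeps a collar of definite size at infinity for as long as it exists. If it exists for all time, it subconverges to an Einstein metric with the prescribed conformal infinity. The limit has finite volume outside the collar and is complete up to a singular set of codimension four. So a singularity in finite time is the only way in which such a flow can fail to produce an Einstein filling in this sense.
\end{abstract}

\maketitle

\section{Introduction}

The main existence problem left by the work of Fefferman and Graham \cite{FG} is to find a conformally compact Einstein (CCE) metric with a given conformal infinity. It can be solved near a non-degenerate solution \cite{GL} \cite{Lee} \cite{Bi}, and it can always be solved on a collar \cite{GS}. Following the program of \cite{An} \cite{CG}, it has recently been solved for the Yamabe positive classes on $S^3$ \cite{Lo} \cite{MWYZ}. In higher dimensions there are topological obstructions to smooth solutions \cite{GH}. For a general conformal class the problem is open, even if cusps and singularities are allowed.

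Qing, Shi and Wu \cite{QSW} approached it through the normalized Ricci flow
\begin{equation}\label{NRF}
\frac{\partial}{\partial t}g=-2h,\qquad h=Ric_g+(n-1)g,
\end{equation}
on an $n$-dimensional manifold. They proved convergence to a CCE metric when the initial metric is non-degenerate and $h$ is small. Other convergence theorems also require closeness to a stable Einstein metric \cite{LY} \cite{SSS} \cite{BGI} \cite{KY} or rotational symmetry \cite{BaW} \cite{Li}. For large data the flow preserves the asymptotics on finite time intervals \cite{Ba} \cite{QSW} \cite{BMW}, but the constants grow with time. A region of large curvature or small volume could therefore travel out to infinity, and the limit would forget the conformal infinity. In this paper we show that this never happens.

Let $\cM^n$, $n\ge4$, be the interior of a compact connected spin manifold with connected boundary $\Sigma$. Let $\gamma$ be any smooth metric on $\Sigma$. Fix an Einstein metric
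$$
g_+=\rho^{-2}(d\rho^2+\gamma_\rho),\qquad \gamma_0=\gamma,\qquad Ric_{g_+}=-(n-1)g_+,
$$
on a collar $\Sigma\times(0,\rho_0)$, with $\gamma_\rho$ polyhomogeneous. It exists by \cite{GS} \cite{CDLS}. We write $|u|_k=\sum_{j\le k}|\nabla^ju|$, measured by $g_+$, and
$$
S=\tr_gh=R_g+n(n-1).
$$

\begin{defi}\label{admissible}
A metric $g$ on $\cM$ is admissible if $S\ge0$, $\rho^{-1}S$ is integrable on the collar, and $|g-g_+|_k=O(\rho^\tau)$ for all $k$ and some $\tau>n/2$.
\end{defi}

These are the usual conditions of the positive mass theorem \cite{CH}. They involve no smallness: by \cite{ACF}, every metric equal to $g_+$ near $\Sigma$ is conformal to an admissible one. By the NRF from $g_0$ we mean the maximal solution $g(t)$, $0\le t<T$, of \eqref{NRF} whose curvature is bounded on compact time intervals \cite{Shi}.

\begin{theo}\label{main1}
Let $g(t)$ be the NRF from an admissible metric. There are constants $\rho_1,C>0$, independent of $t$, with the following property. For every $t\in[1,T)$ there is an embedding $\Phi_t:\{\rho<\rho_1\}\to\cM$, equal to the identity near $\Sigma$, such that
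\begin{equation}\label{collar}
|\Phi_t^*g(t)-g_+|_{10}\le C\rho^{1/8}
\end{equation}
and
\begin{equation}\label{core}
\vol_{g(t)}(\cM\setminus\operatorname{im}\Phi_t)+\int_1^t\!\int_\cM S\,dv\,dt'\le C.
\end{equation}
If $T=\infty$, then for all large $t$ the estimate \eqref{collar} holds with $\rho_1$ and $C$ depending only on $g_+$.
\end{theo}

Thus near infinity the flow eventually forgets both the initial metric and the manifold. This allows us to pass to the limit.

\begin{theo}\label{main2}
Suppose that the NRF from an admissible metric exists for all time. Then there are times $t_j\to\infty$ and points $o_j$ such that $(\cM,g(t_j),o_j)$ converges, smoothly on compact subsets of the limit, to a connected manifold $(N,g_\infty)$ with $Ric=-(n-1)g_\infty$. Moreover:
\begin{enumerate}[(1)]
\item $N$ has a $C^2$ conformally compact end with conformal infinity $(\Sigma,[\gamma])$;
\item the complement of this end has finite volume;
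\item $N$ is complete up to a set of codimension four. That is, if $Z_N$ is the set of points added in the metric completion of $N$, then for every bounded $B\subset N$ and every $q<4$,
$$
\vol\{y\in B:\dist(y,Z_N)<s\}=O(s^q)\quad\text{as }s\to0.
$$
\end{enumerate}
\end{theo}

For non-singular solutions in the sense of Hamilton \cite{Ha} we get a smooth filling.

\begin{theo}\label{main3}
Suppose that the NRF from an admissible metric exists for all time with uniformly bounded curvature. Then every sequence $t_j\to\infty$ has a subsequence for which Theorem \ref{main2} holds, and $N$ is complete. If in addition $[\gamma]$ has positive Yamabe constant, the limit is a CCE metric on $\cM$ itself with conformal infinity $[\gamma]$.
\end{theo}

A CCE metric is an admissible stationary solution, with $g_+$ taken to be the metric itself. So a Yamabe positive class is filled on $\cM$ if and only if some admissible NRF is non-singular. We stress that we do not prove long time existence. Theorem \ref{main2} does not solve the filling problem; it reduces its weak form, for every conformal class, to the absence of finite time singularities in one flow.

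The proof starts from two known facts. Witten's argument \cite{Wi}, in its hyperbolic form \cite{AD} \cite{Wa} \cite{CH}, expresses the mass as the energy of a spinor. Balehowsky and Woolgar \cite{BW} found that the mass decays like $e^{-(n-2)t}$ under \eqref{NRF}. For a general conformal infinity there are no Killing spinors, and the Witten energy is infinite. We renormalize it by subtracting a nonlinear function of the spinor itself. The resulting energy $\cE$ controls a chart at infinity, and in that chart it agrees with a decaying mass up to errors which carry one more power of $\rho$. These errors can be absorbed. Families of Witten spinors were used to control geometry by Bray and Finster \cite{BF}. We also use the volume-renormalized mass of Dahl, Kr\"oncke and McCormick \cite{DKM}, and Bamler's theory \cite{Bam1} \cite{Bam2} \cite{Bam3}, which includes the long time picture on closed manifolds.

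The paper is arranged as follows. Section 2 defines $\cE$. Section 3 constructs charts from a bound on $\cE$. Section 4 bounds $\cE$ along the flow and proves Theorem \ref{main1}. Section 5 proves Theorems \ref{main2} and \ref{main3}. The appendices state the results on Ricci flow that we quote and prove a smoothing lemma.

\section{A renormalized Witten energy}

Let $\mathbb S$ be the complex Clifford algebra of $\mathbb R^n$, regarded as a Hermitian left module over itself. Put $W=\mathbb S\otimes\mathbb C^K$, with $K$ chosen below. A spinor will be a section of the bundle associated with $W$. Let $c_j$ be $\sqrt{-1}$ times Clifford multiplication by $e_j$, so that $c_j$ is Hermitian and $c_j^2=1$. Set
$$
\hn_j=\nabla_j-\tfrac12c_j,\qquad \hD=\sum_jc_j\hn_j=\sum_jc_j\nabla_j-\tfrac n2 .
$$
The Lichnerowicz formula reads
\begin{equation}\label{lich}
\hD^*\hD=\hn^*\hn+\tfrac14S,
\end{equation}
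and the quantity $e(g,\varphi)=|\hn\varphi|^2+\frac14S|\varphi|^2-|\hD\varphi|^2$ is the divergence of a locally defined vector field. Since $\sum c_j\nabla_j$ is skew-adjoint, $\hD:H^1\to L^2$ is invertible on a complete manifold of bounded curvature.

For a spinor $\psi$ let $J_j=\la c_j\psi,\psi\ra$ and $\xi=J/|\psi|^2$. Then $|\xi|\le1$ and
\begin{equation}\label{current}
\nabla_k|\psi|^2=J_k+2\Rea\la\hn_k\psi,\psi\ra,\qquad
\nabla_kJ_j=\delta_{jk}|\psi|^2+2\Rea\la\hn_k\psi,c_j\psi\ra .
\end{equation}
In particular $\dv J=n|\psi|^2$ if $\hD\psi=0$. Spinors and spinor valued forms for two metrics are identified through their components in corresponding orthonormal frames, as in \cite{BG}.

Trivialize all bundles on the collar by parallel transport along $\nu=-\rho\partial_\rho$. We write $O_b(\rho^a)$ for a quantity whose components in orthonormal frames are $O(\rho^a)$, together with all derivatives in $\rho\partial_\rho$ and along $\Sigma$. Up to $O_b(\rho^{n-5/4})$, the metric $\gamma_\rho$ is a polynomial in $\rho$ of the form $\gamma+O(\rho^2)$. Let $P$ be the bundle of spin frames of $g_+$ restricted to $\Sigma$, a compact principal $Spin(n)$ bundle.

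\begin{lemm}\label{model}
For suitable $K$ there is a spinor $\psi_+=\rho^{-1/2}(\varphi_0+O_b(\rho))$ for $g_+$ with
\begin{equation}\label{modeleq}
\hn\psi_+=O_b(\rho^{1/2}),\qquad\hD\psi_+=O_b(\rho^{n-7/4}).
\end{equation}
Here $c_\nu\varphi_0=\varphi_0$, and $\varphi_0$, viewed as an equivariant map, embeds $P$ in the unit sphere of $W$.
\end{lemm}

\begin{proof}
Take sections $s_i$ which span the $+1$ eigenspace of $c_\nu$ at each point, and functions $f_a$ which embed $\Sigma$ in a Euclidean space. Let $\varphi_0$ be $(s_i,f_as_i)$, normalized to length one. Its value determines the point of $\Sigma$ smoothly. An element of $Spin(n)$ fixing this value fixes $1+\sqrt{-1}\,\nu\in\mathbb S$, and comparing even parts shows that it is $1$. So $\varphi_0$ is an embedding.

On the collar
$$
\hD=c_\nu(-\rho\partial_\rho+H/2)-n/2+\rho D_\rho,
$$
where $D_\rho$ is a first order tangential operator and $H=n-1+O(\rho^2)$. On $\rho^{a-1/2}\varphi$ the leading term is multiplication by $-a$ if $c_\nu\varphi=\varphi$, and by $a-n$ if $c_\nu\varphi=-\varphi$. We can therefore solve for $\varphi_1,\dots,\varphi_{n-2}$ so that $\psi_+=\sum_a\rho^{a-1/2}\varphi_a$ satisfies the second estimate. The first holds because the leading terms of $\hn\psi_+$ contain the factor $(c_\nu-1)\varphi_0$.
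\end{proof}

The field $\xi$ of $\psi_+$ is $\nu+O_b(\rho)$. We change coordinates on the collar. Let $x\in\Sigma$ be the end point of the integral curve of this field, and let
$$
V=e^r=|\psi_+|^2 .
$$
From now on $\rho$ means $e^{-r}$. The old coordinates differ from the new ones by $O_b(\rho^2)$, so the symbol $O_b$ keeps its meaning. We have $g_+=dr^2+e^{2r}\gamma+O_b(\rho)$, and by \eqref{current}
\begin{equation}\label{hessV}
\nabla^2V=Vg_++O(1).
\end{equation}

For large $r$, the spinor $\psi_+$ embeds the spin frame bundle of the collar in $W$. The image $\cC$ is invariant under $Spin(n)$ and asymptotic to the cone over $\varphi_0(P)$. So there is $\delta_0>0$ such that the nearest point projection $\pi$ to $\cC$ is defined when $|w|$ is large and $\dist(w,\cC)\le\delta_0|w|$, with scale invariant bounds. We take $\delta_0$ so small that $|\xi(w)|\ge\frac12$ there, and that the vectors $w/|w|$ stay in a compact set on which $Spin(n)$ acts freely.

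Regard $\hn\psi_+$ as an equivariant map $\cC\to\mathbb R^n\otimes W$. Compose it with $\pi$ and cut it off. For each large $\Lambda$ we obtain a smooth equivariant map $\Theta:W\to\mathbb R^n\otimes W$, supported in $\{|w|\ge\Lambda,\ \dist(w,\cC)\le\delta_0|w|\}$, such that
\begin{equation}\label{Theta}
\Theta(\psi_+)=\hn\psi_+\ \text{ where }|\psi_+|\ge2\Lambda,\qquad |D^k\Theta(w)|\le C_k|w|^{-1-k}.
\end{equation}
The constants $C_k$ do not depend on $\Lambda$.

Let $g$ be admissible. There is a unique spinor $\psi$ on $(\cM,g)$ with $\hD\psi=0$ which differs from a cut-off of $\psi_+$ by an element of $H^1$.

\begin{defi}
With $Z=\hn\psi-\Theta(\psi)$, the energy of $g$ is
$$
\cE(g)=\int_\cM\big(|Z|^2+\tfrac14S|\psi|^2\big)\,dv_g .
$$
\end{defi}

It is finite by \eqref{Theta} and Definition \ref{admissible}. Fix a small $\delta_1<\delta_0$ and put $f(w)=\min\{\dist(w,\cC)/|w|,\delta_1\}$.

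\begin{lemm}\label{hardy}
If $\delta_1$ is small and $\Lambda$ is large, then
\begin{equation}\label{hardy1}
\int_{\{|\psi|\ge8\Lambda\}}f(\psi)^2|\psi|^2\le C\cE,
\end{equation}
and for every compactly supported Lipschitz function $0\le\omega\le1$,
\begin{equation}\label{hardy2}
\int\omega^2|\Theta(\psi)|^2\le C\Lambda^{-2}\Big(\cE+\int|\nabla\omega|^2\Big).
\end{equation}
Here $C$ depends only on $g_+$.
\end{lemm}

\begin{proof}
We have
\begin{equation}\label{ode}
\nabla_\xi\psi=\Upsilon(\psi)+Z_\xi,\qquad\Upsilon(w)=\sum_j\xi_j(w)\big(\tfrac12c_jw+\Theta_j(w)\big).
\end{equation}
By \eqref{Theta}, $\Upsilon$ is tangent to $\cC$ where $|w|\ge2\Lambda$. Since $|\xi|\ge\frac12$ on the support of $\Theta$, on $\{|\psi|\ge\Lambda/2\}$ we have
\begin{equation}\label{radial}
\xi(|\psi|)\ge-|Z|,\qquad\xi(\log|\psi|^2)\le1+C\Lambda^{-2}+2|Z|/|\psi| .
\end{equation}

Let $v$ be normal to $\cC$ at $w$. Then $\Rea\la v,w\ra=O(\Lambda^{-2})|v||w|$, and so
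\begin{align*}
\Rea\la v,D\Upsilon(w)v\ra&=\tfrac12\sum_j\xi_j\la c_jv,v\ra+|w|^{-2}\sum_j(\Rea\la v,c_jw\ra)^2+O(\Lambda^{-2})|v|^2\\
&\ge-(\tfrac12+C\Lambda^{-2})|v|^2 .
\end{align*}
Where $f<\delta_1$ and $|\psi|\ge4\Lambda$, the distance $d=|\psi-\pi(\psi)|$ therefore satisfies
$$
\xi(d^2)\ge-(1+C\Lambda^{-2}+C\delta_1)d^2-2d|Z| .
$$
With \eqref{radial} this gives $\xi(f^2)\ge-3f^2-4f|Z|/|\psi|$ almost everywhere on $\{|\psi|\ge4\Lambda\}$. Let $\vartheta$ be a function of $|\psi|$ which increases from $0$ to $1$ on $[4\Lambda,8\Lambda]$. Then
$$
\dv(\vartheta^2f^2J)\ge(n-3)\vartheta^2f^2|\psi|^2-C\vartheta f|\psi||Z| .
$$
Near infinity $f|\psi|\le|\psi-\psi_+|\in L^2$, so the vector field is integrable. Integration gives \eqref{hardy1}.

Now let $\vartheta$ increase from $0$ to $1$ on $[\Lambda/2,\Lambda]$. From $\dv\xi=n-\xi(\log|\psi|^2)$ and \eqref{radial},
$$
\dv(\omega^2\vartheta^2\xi)\ge2\omega^2\vartheta^2-2\omega\vartheta|\nabla\omega|-C\Lambda^{-1}\omega\vartheta|Z| .
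$$
Hence $\int\omega^2\vartheta^2\le C\cE+C\int|\nabla\omega|^2$. Since $|\Theta|\le C\vartheta/\Lambda$, this proves \eqref{hardy2}.
\end{proof}

\section{Charts at infinity}

The constant $\Lambda$, and then a number $r_1$ with $e^{r_1/2}\ge32\Lambda$, will be fixed in Section 4. Put $\cU=\{r>r_1\}$, and let $dv_+$ be the volume form of $g_+$.

\begin{defi}\label{chart}
A chart for $g$ is a pair $(\Phi,b)$ such that:
\begin{enumerate}[(i)]
\item $b:\cU\to(0,1]$ is non-increasing in $r$, $|\nabla\log b|\le10n$, $b\ge\rho^{n-9/4}$, and $b=1$ for $r\le r_1+1$;
\item $\cD=\int_\cU b^2dv_+$ is finite;
\item $\Phi$ is an embedding of $\{b<1\}$ in $\cM$, equal to the identity near $\Sigma$, and $|\Phi^*g-g_+|_{10}\le b$.
\end{enumerate}
\end{defi}

The domain $\{b<1\}$ may come very close to $\Sigma$ in some places. Nothing is assumed about $g$ outside its image.

In this section $g=g(t)$ is a time slice of the NRF with $t\ge1$. It is admissible by Appendix A. Our goal is the following.

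\begin{prop}\label{charts}
The metric $g$ has a chart with
$$
\int_\cU\rho^{-1/4}b^2dv_+\le C(1+\cE(g)),
$$
where $C$ depends only on $g_+$, $\Lambda$ and $r_1$.
\end{prop}

Let $\fr(p)=\sup\{s\le1:|Rm|\le s^{-2}\text{ on }B(p,s)\}$, and let $\cN(p)$ be the Nash entropy of Appendix A. Put $\ep=|Z|/|\psi|+f(\psi)$ and
$$
E(p)=|\psi(p)|^{-2}\int_{B(p,1)}\big(|Z|^2+S|\psi|^2+1_{\{|\psi|\ge8\Lambda\}}f^2|\psi|^2\big).
$$

\begin{lemm}\label{regularity}
Given $Y$ and $\theta>0$, there are an arbitrarily small $s_0>0$ and constants $c,C>0$ with the following property. Suppose that $\cN(p)\ge-Y$, $|\psi(p)|\ge32\Lambda$ and $\ep(p)\le\delta_1/2$.
\begin{enumerate}[(i)]
\item If $\fr(p)=s_0$, then $E(p)\ge c$.
\item If $\fr(p)\ge s_0$, then $\ep(p)\le CE(p)^{(1-\theta)/2}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Otherwise there are examples with $\fr(p_i)=s_i\to0$ and $E(p_i)\le s_i^{2n}$. Rescale the corresponding Ricci flows by $s_i^{-2}$, with the given slice at time $0$, and divide $\psi_i$ by $|\psi_i(p_i)|$. By (A2) the flows subconverge smoothly on a backward parabolic neighborhood of $p_i$.

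Consider any connected region containing $p_i$ on which the time $0$ metrics converge. There $|\nabla\psi_i|\le Cs_i(|\psi_i|+1)$ up to a term tending to $0$ in $L^2$, and $\psi_i$ solves an elliptic equation. The local $L^2$ norms of $\psi_i$ are bounded; otherwise, dividing by them, we would get a non-zero parallel spinor vanishing at the base point. So $\psi_i$ subconverges smoothly to a parallel spinor of length one. Its stabilizer is trivial, by the choice of $\delta_0$. Hence the limit region has trivial holonomy, and in particular it is flat.

It follows that $R(p_i,0)\to0$, while $R\ge-Cs_i^2$ everywhere. If $\nu^i_t$ is the conjugate heat kernel measure of $(p_i,0)$, then $\frac d{dt}\int R\,d\nu^i_t=2\int|Ric|^2d\nu^i_t$. Thus $\iint|Ric|^2d\nu^i_tdt\to0$, and (A4) gives a static limit $X$ with regular part $\cR$. On each compact subset of $\cR$ the convergence extends to time $0$ by (A3). The previous paragraph shows that $\cR$ has a parallel frame.

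Let $v$ be a parallel field and $\sigma$ a compact path in $\cR$. We claim that for almost every small translate of $\sigma$, the flow of $v$ is defined along the whole translate up to time one. If it is not, then one of $O(s^{-2})$ grid points on the surface swept out lies within $Cs$ of $X\setminus\cR$. Translations are injective and preserve volume. So by (A4) the set of such translates has measure $O(s^{-2}s^3)$ for every $s$, which proves the claim.

The time one map of $v$ is therefore defined on an open set of full measure, and it does not increase distances. The same holds for $-v$, so it extends to an isometry of $X$. These isometries act transitively on $\cR$. Hence all points of the dense set $\cR$ have Euclidean neighborhoods of the same radius in $X$, and $X$ is a complete flat manifold.

The limit of the conjugate heat kernels is bounded by $C|t|^{-n/2}$. It extends across $X\setminus\cR$, and so it is the heat kernel of $X$. The bound forces $X=\mathbb R^n$. The limit entropy is then zero, and (A4) gives $\fr(p_i)/s_i\to\infty$, a contradiction.

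(ii) We may assume $E(p)\le1$. Put $\lambda=|\psi(p)|$. By (A2) the geometry near $p$ is bounded to all orders. Let $m$ be the $L^2$ mean of $|\psi|$ on a small ball $B(p,s)$. The Poincar\'e inequality and interior estimates for $\hD\psi=0$ give $m\le\lambda+Csm+C_s\lambda$. Fixing $s$ small, we get $m\le C\lambda$. So all derivatives of $\psi/\lambda$ are bounded near $p$. On a smaller ball of definite radius, $|\psi|\ge\lambda/2$ and $f<\delta_1$. There $Z/\lambda$ and $(\psi-\pi(\psi))/\lambda$ have bounded derivatives of all orders, and $L^2$ norms at most $CE(p)^{1/2}$. Interpolation proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{charts}]
Put $\theta=1/(10n)$. For each integer $k$, partition $\Sigma\times[k,k+1)$ into cells $Q$ of bounded diameter, each containing a ball of definite radius. Let $\rho_Q=e^{-k}$, and let $x_Q$ be the $x$ coordinate of a point of $Q$. We fix a small $\delta<\delta_1/2$ depending only on $g_+$.

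\smallskip
\noindent\emph{Step 1. A map defined by the flow of $\xi$.}
On the original collar let $\ep_\infty=|g-g_+|_1+\rho^{1/2}|\psi-\psi_+|_1$. Then $\ep\le C\ep_\infty$ near $\Sigma$, and $\tilde r=\log|\psi|^2$ satisfies $|\tilde r-r|_1\le C\ep_\infty$. Admissibility and elliptic estimates give $\sum_Q\rho_Q^{-1}\sup_Q\ep_\infty^2<\infty$. Choose an integer $R$, depending on $g$, so large that the tail of this sum from level $R-3$ on is much smaller than $\delta^2$.

On $\{\tilde r\ge R\}$ consider the map $(x,\tilde r)$, interpolated to $(x,r)$ between $r=R+1$ and $r=R+2$. It is a diffeomorphism onto $\{r\ge R\}$. Call its inverse $\Xi$. It changes the metric by $O(\ep_\infty)$.

Extend $\Xi$ inward by following the integral curve of $\xi$ backward from $\Xi(x,R)$, parametrized so that $\tilde r(\Xi(x,r))=r$. Along it put
$$
D(x,r)=\ep_\infty(\Xi(x,R))+\ep(\Xi(x,r))+\int_r^R\ep(\Xi(x,r'))\,dr' .
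$$
Stop when $D=\delta$, or $\fr=s_0$, or $r=r_1$. Here $s_0$ will be fixed in Step 3. Up to that point $\frac12\le\xi(\tilde r)\le2$, so the parametrization makes sense. Let $\varrho(x)$ be the value of $\rho$ at which we stop. The function $\varrho$ is positive and lower semicontinuous, and $\Xi$ is an open embedding of $\{\rho<\varrho(x)\}$.

\smallskip
\noindent\emph{Step 2. For $r\le R$,}
\begin{equation}\label{distortion}
|\Xi^*g-g_+|\le CD .
\end{equation}
Use a parallel spin frame along one of the curves, and put $w=\pi(\psi)\in\cC$. By \eqref{ode},
$$
w'=\Upsilon(w)+O(\ep|w|).
$$
Embed $\Sigma$ in a Euclidean space. The point $w$ is a frame of $g_+$. Let $x(w),r(w)$ be its position, and let $a(w),\alpha(w)$ be the components of $e^rdx$ and $dr$ in this frame. These functions have derivatives $O(|w|^{-1})$ on $\cC$, apart from the evident unboundedness of $r$ itself.

On $\cM$ let $y=x\circ\Xi^{-1}$ and $a=|\psi|^2dy$. Since $\xi(y)=0$,
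$$
\nabla_\xi a=a\circ(\xi(\tilde r)I-\nabla\xi).
$$
Insert \eqref{current} and use $a(\xi)=0$. This gives $\nabla_\xi a=a\,L(\psi,\hn\psi)$, where $L$ is $(|\xi|^2-1)I$ plus a term linear in $\hn\psi$, and is homogeneous of degree zero. The same computation for $\psi_+$ gives
$$
\Upsilon x=0,\qquad\Upsilon a=a\,L(w,\Theta(w))\quad\text{on }\cC .
$$
We have $L(w,\Theta(w))=O(\rho)$, which is integrable along the curve, and $|L(\psi,\hn\psi)-L(w,\Theta(w))|\le C\ep$. At level $R$ the differences $y-x(w)$ and $a-a(w)$ are $O(\ep_\infty)$. Gronwall's inequality, with \eqref{current} for the last term below, yields
$$
|y-x(w)|+|a-a(w)|+|\tilde r-r(w)|+|d\tilde r-\alpha(w)|\le CD .
$$
The coefficients of $g_+$ in terms of $dr$ and $e^rdx$ are Lipschitz in $(x,r)$, so \eqref{distortion} follows.

\smallskip
\noindent\emph{Step 3. Summing the energy over cells.}
Let
$$
\varrho_*(x)=\min_{x'}\big(\varrho(x')+d_\gamma(x,x')\big),\qquad\Omega_*=\{\rho\le\varrho_*(x)\}.
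$$
For $z=(x,\rho)\in\Omega_*$, the unit ball $B_z$ about $(x,\rho/100)$ lies in the interior of $\Omega_*$. By Step 2, $\Xi(B_z)$ has definite volume and lies within distance $20$ of $\Xi(z)$. Hence (A1) gives $\cN(\Xi(z))\ge-Y$, with $Y$ independent of $s_0$. Fix $s_0$ by Lemma \ref{regularity}, smaller than half the value of $\fr$ on hyperbolic space.

Let $e_Q'$ be the supremum of $E\circ\Xi$ on $Q\cap\Omega_*\cap\{r\le R\}$, and $0$ if this set is empty. Let $e_Q''$ be the supremum of $\ep_\infty^2$ on the $2$-neighborhood of $Q$ if $k\ge R-1$, and $0$ otherwise. Put $e_Q=\min\{1,e_Q'+e_Q''\}$.

For any choice of points $z_Q\in Q\cap\Omega_*$, the balls $B(\Xi(z_Q),1)$ have bounded overlap. Indeed, the sets $\Xi(B_{z_Q})$ have bounded overlap and definite volume, and balls of radius $21$ have bounded volume by (A1). Since $|\psi|^2=\rho^{-1}$ along the curves, \eqref{hardy1} gives
$$
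\sum_Q\rho_Q^{-1}e_Q\le C(1+\cE).
$$
Put $\beta_Q=e_Q^{(1-2\theta)/2}$. Considering separately the cases $e_Q\ge\rho_Q^{3/(8\theta)}$ and $e_Q<\rho_Q^{3/(8\theta)}$, we find $\rho_Q^{-1/4}\beta_Q^2\le\rho_Q^{-1}e_Q+\rho_Q^n$. Therefore
\begin{equation}\label{beta}
\sum_Q\rho_Q^{-1/4}\beta_Q^2\le C(1+\cE).
\end{equation}

\smallskip
\noindent\emph{Step 4. The chart.}
Define $B>0$ by
$$
B(x,\rho)^2=\rho^{2n-9/2}+\sum_Q\Big(\frac\rho{\rho_Q}\Big)^{1/8}\Big(\frac\rho{\rho+\rho_Q+d_\gamma(x,x_Q)}\Big)^{2n}\beta_Q^2 .
$$
It increases with $\rho$, and $|\nabla\log B|\le10n$. The coefficient of $\beta_Q^2$ has integral at most $C\rho_Q^{-1/4}$ against $\rho^{-1/4}dv_+$. The first term is integrable against this measure because $n\ge4$. So \eqref{beta} gives $\int_\cU\rho^{-1/4}B^2dv_+\le C(1+\cE)$.

If $\rho'+d_\gamma(x,x')\le\rho$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ray}
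\sum\beta_Q\le CB(x,\rho),
\end{equation}
where the sum is over the cells meeting the ray $\{x'\}\times(0,\rho']$.

Suppose $(x,\rho)\in\cU$ and $\rho\ge\varrho_*(x)$. Let $x'$ attain the minimum defining $\varrho_*(x)$. Then $\varrho_*(x')=\varrho(x')<e^{-r_1}$, so the whole ray over $x'$ up to its stopping point lies in $\Omega_*$. At that point $D=\delta$ or $\fr=s_0$. In either case Lemma \ref{regularity} shows that the sum in \eqref{ray} is bounded below. Hence $B(x,\rho)\ge c$.

Let $b=\min\{1,C_*B\}$ with $C_*$ large. It satisfies (i) and (ii) of Definition \ref{chart}. If $b(z)<1$, then $B(z,10)$ lies in the interior of $\Omega_*$. On this ball, \eqref{distortion}, Lemma \ref{regularity} and \eqref{ray} give
$$
|\Xi^*g-g_+|^{1-\theta}\le CB(z).
$$
By (A2) the geometry of $g$ is bounded to all orders on $\Xi(\Omega_*)$. Lemma \ref{smoothing} now replaces $\Xi$ by an embedding $\Phi$ with $|\Phi^*g-g_+|_{10}\le CB$. This is at most $b$ if $C_*$ is large.
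\end{proof}

\section{NRF on asymptotically hyperbolic manifolds}

Fix a time $t_*\ge1$ and a chart $(\Phi,b)$ for $g(t_*)$. We keep this chart for a short time and write $u(t)=\Phi^*g(t)-g_+$. Let $\tilde b$ be a smooth function comparable to $b$ with $|\tilde b|_k\le C_k\tilde b$.

\begin{lemm}\label{window}
There are $t_0,\delta_2\in(0,1)$ and $C$, depending only on $g_+$, such that
$$
|u(t)|_2\le Cb\le10^{-2}\quad\text{on }\Omega=\{b<\delta_2\}
$$
for $t\in[t_*,t_*+t_0]\cap[0,T)$.
\end{lemm}

\begin{proof}
By (A3), the curvature and its first three derivatives are bounded on $\{b\le\delta_2\}$ for a definite time $t_0$, if $\delta_2$ is small. By \eqref{evolution}, $F=|h|^2+|\nabla h|^2+|\nabla^2h|^2$ satisfies $(\partial_t-\Delta)F\le CF$ there. On the parabolic boundary $F\le C\tilde b^2$. Comparison with $Ce^{C(t-t_*)}\tilde b^2$ gives $F\le Cb^2$. Integrate \eqref{NRF} and decrease $\delta_2$.
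\end{proof}

Choose cut-off functions $\chi,\tilde\chi$ of $\tilde b$, supported in $\Omega$ and equal to $1$ where $b$ is small, with $\tilde\chi=1$ on the support of $\chi$. Their derivatives, as well as $1-\chi$ and $1-\tilde\chi$, are $O(b^2)$ and compactly supported. Put $\tilde u=\tilde\chi u$.

Let $DS$ and $Dh$ be the linearizations at $g_+$, so that
$$
DS(v)=-\Delta\tr v+\dv\dv v+(n-1)\tr v .
$$
The mass we use is
$$
\mu(t)=\int_\cU V\,DS(\tilde u(t))\,dv_+ .
$$
The integral converges absolutely, locally uniformly in $t$, because $\Phi$ is the identity near $\Sigma$ and $g(t)$ is admissible.

\begin{lemm}\label{mass}
Put $\kappa=t_0/10$. If $\Lambda$ and then $r_1$ are large enough, then for the times in Lemma \ref{window},
\begin{align}
|\cE(t)-\tfrac14\mu(t)|&\le\kappa\cE(t)+C(1+\cD),\label{mass1}\\
|\mu'(t)+(n-2)\mu(t)|&\le\cE(t)+C\cD .\label{mass2}
\end{align}
The constants $\Lambda$, $r_1$ and $C$ depend only on $g_+$.
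\end{lemm}

\begin{proof}
In Steps 1--4, constants denoted by $C$ do not depend on $r_1$, and those multiplying $\Lambda^{-2}$ do not depend on $\Lambda$. We identify $\Omega$ with its image. It retracts to a neighborhood of $\Sigma$, so this identifies the spin structures. Transfer to $(\cM,g(t))$ the fields
$$
\varphi=\chi\psi_+,\qquad\zeta=\chi\,\hn^{g_+}\psi_+ .
$$
Put $\eta=\psi-\varphi\in H^1$ and $U=\hn\varphi-\zeta\in L^2$. By \eqref{lich}, \eqref{modeleq} and $b\ge\rho^{n-9/4}$,
\begin{equation}\label{zeta}
|\zeta|\le C\rho^{1/2},\qquad|\hn^*\zeta|\le C\rho^{1/2}b .
\end{equation}

\smallskip
\noindent\emph{Step 1. The spinor in the chart.}
On $\Omega$ let $\eta'=\psi-\psi_+$. Then
$$
\hn\eta'=Z+\Theta(\psi)-\Theta(\psi_+)+O(\rho^{-1/2}b),
$$
and $\Theta$ has Lipschitz constant $C\Lambda^{-2}$. Hence
$$
\big|\partial_r|\eta'|\big|\le\tfrac23|\eta'|+2|Z|+C\rho^{-1/2}b .
$$
The set $\Omega$ is a union of rays $\{x\}\times(r',\infty)$, and $\rho\,dv$ is comparable to $e^{(n-2)r}dr\,dx$. Since $(n-2)/2>2/3$, integration from infinity and Young's convolution inequality give
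\begin{equation}\label{eta}
\int_\Omega\rho|\eta'|^2\le C(e^{-r_1}\cE+\cD).
\end{equation}
On $\Omega$ the function $S$ is bounded and $1\le2\rho(|\psi|^2+|\eta'|^2)$. So also
\begin{equation}\label{intS}
\int_\Omega S\le C(e^{-r_1}\cE+\cD).
\end{equation}

Where $\chi=1$ we have $|\Theta(\psi)-\zeta|\le C\rho^{1/2}|\eta'|$, by \eqref{Theta}. Elsewhere $|\zeta|\le Cb$. To estimate $\Theta(\psi)$ there, apply \eqref{hardy2} with a cut-off $\omega$ which equals $1$ outside $\{\chi=1\}$ and has $\int|\nabla\omega|^2\le C\cD$. We obtain
\begin{equation}\label{compare}
\|\Theta(\psi)-\zeta\|_{L^2}^2\le C(\Lambda^{-2}+e^{-r_1})\cE+C\cD .
\end{equation}

\smallskip
\noindent\emph{Step 2. Witten's identity.}
By \eqref{lich} and density in $H^1$,
\begin{align*}
\|\hD\eta\|^2&=\|\hn\eta\|^2+\tfrac14\int S|\eta|^2,\\
(\hD\varphi,\hD\eta)&=(U,\hn\eta)+(\hn^*\zeta,\eta)+\tfrac14\int S\la\varphi,\eta\ra .
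\end{align*}
Since $\hD\eta=-\hD\varphi$, these give
\begin{equation}\label{witten}
\|\hn\psi-\zeta\|^2+\tfrac14\int S|\psi|^2=\cG-2\Rea(\hn^*\zeta,\eta),
\end{equation}
where
$$
\cG=\int\big(|U|^2+\tfrac14S|\varphi|^2-|\hD\varphi|^2\big)dv_g .
$$
By \eqref{zeta} and \eqref{eta}, the last term in \eqref{witten} is $O(e^{-r_1}\cE+\cD)$.

\smallskip
\noindent\emph{Step 3. Computing $\cG$.}
The integrand of $\cG$ is
\begin{equation}\label{split}
e(g,\varphi)-\big(2\Rea\la\hn\varphi,\zeta\ra-|\zeta|^2\big).
\end{equation}
The first term is a divergence. The second is bounded, because the factors $\rho^{-1/2}$ in $\varphi$ and $\rho^{1/2}$ in $\zeta$ cancel. This is where we gain a power of $\rho$.

Let $\chi_0$ be a fixed cut-off, equal to $1$ on $\cU$ and supported in $\{r>r_1-1\}$. Let $\cG_0(v)$ be defined like $\cG$, but with the metric $g_++v$ and the cut-off $\chi_0$. The integrands of $\cG$ and $\cG_0(\tilde u)$ agree outside a compact set of volume at most $C\cD$. The divergence terms contribute nothing to the difference, so $|\cG-\cG_0(\tilde u)|\le C\cD$.

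Let $G(v)$ be the integrand of $\cG_0(v)$ with respect to $dv_+$, and $G'(v)$ its linearization at $0$. For $v$ with $|v|_2$ small and compact support in $\cU$, the divergence term in \eqref{split} again contributes nothing. The other term is a function of $(v,\nabla v)$ with bounded second derivatives. Thus
$$
\Big|\int\big(G(v)-G(0)-G'(v)\big)dv_+\Big|\le C\int|v|_1^2\,dv_+ .
$$
The integrand on the left is pointwise $O(\rho^{-1}|v|_2^2)$, and $\tau>n/2$. So the inequality extends to $v=\tilde u$ by dominated convergence.

On $\cU$ both $U$ and $S$ vanish at $v=0$. By \eqref{modeleq},
$$
G'(v)=\tfrac14V\,DS(v)+O(\rho^{n-9/4}|v|_1).
$$
Therefore $\cG=\frac14\mu+\cG_0(0)+O(\cD)$, where $\cG_0(0)$ depends only on $g_+$ and $r_1$. Together with \eqref{compare} and \eqref{witten}, this proves \eqref{mass1} once $\Lambda$ and $r_1$ are large.

\smallskip
\noindent\emph{Step 4. Decay of the mass.}
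Put $\sigma=DS(\tilde u)=\tilde\chi S+O(b^2)$. We have
$$
\partial_t\tilde u=-2\tilde\chi h=-2Dh(\tilde u)-2q,
$$
where $|q|\le Cb^2$, and $q=O(\rho^{2\tau})$ near $\Sigma$. The linearized Bianchi identity gives $\tr Dh(\tilde u)=\sigma$ and $\dv Dh(\tilde u)=\frac12d\sigma$. Hence
$$
\partial_t\sigma=\Delta\sigma-2(n-1)\sigma-2DS(q).
$$
By \eqref{hessV}, $\Delta V=nV+O(1)$ and
$$
DS^*V=\nabla^2V-(\Delta V)g_++(n-1)Vg_+=O(1).
$$
Test the equation for $\sigma$ with $V$ times a cut-off at level $r=R$, and let $R\to\infty$. This is justified because $V\sigma$ and $Vq$ are integrable. We get
$$
|\mu'+(n-2)\mu|\le C\int(|\sigma|+|q|)\,dv_+\le C(e^{-r_1}\cE+\cD),
$$
by \eqref{intS}. This proves \eqref{mass2} when $r_1$ is large.
\end{proof}

We now fix $\Lambda$ and $r_1$. The energy does not depend on the chart, so we are free to choose a new chart after each time step.

\begin{theo}\label{energybound}
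There is a constant $C$ depending only on $g_+$ such that
$$
\cE(t)\le C\big(1+e^{-t/2}\cE(1)\big)\qquad\text{for all }t\in[1,T).
$$
\end{theo}

\begin{proof}
Use the chart of Proposition \ref{charts} at time $t_*$. By \eqref{mass1}, $\mu\ge3\cE-C(1+\cD)$. Since $n\ge4$, \eqref{mass2} gives $\mu'\le-\mu+C(1+\cD)$. Integrating and using \eqref{mass1} at both ends, we find for $t\in[t_*,t_*+t_0]$ that
$$
\cE(t)\le\frac{1+\kappa}{1-\kappa}\,e^{-(t-t_*)}\cE(t_*)+C(1+\cD).
$$
Since $b\le1$, for every $R$ we have
$$
\cD\le\vol_{g_+}\{r_1<r<R\}+Ce^{-R/4}(1+\cE(t_*)).
$$
Also $(1+\kappa)/(1-\kappa)\le e^{3t_0/10}$. Taking $R$ large, depending only on $g_+$, we get $\cE(t_*+t_0)\le e^{-t_0/2}\cE(t_*)+C$. Iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take the chart of Proposition \ref{charts} at time $t$. Since $|\nabla\log b|\le10n$, we have $b\le C(1+\cE(t))^{1/2}\rho^{1/8}$. So Theorem \ref{energybound} gives \eqref{collar}, the last assertion of the theorem, and a uniform bound for $\cD$.

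For \eqref{core} we use a form of the volume-renormalized mass \cite{DKM}. Let $\phi_R$ be a smooth function of $r-R$, equal to $1$ for $r\le R$ and in the interior, and to $0$ for $r\ge R+1$. Let $v$ be a tensor on $\cU$ which vanishes near $r=r_1$ and equals $g-g_+$ near $\Sigma$. Define
\begin{align*}
\cF(g)={}&\lim_{R\to\infty}\Big(\int_\cM\phi_R\,dv_g-\int_\cU\phi_R(1+\tfrac12\tr v)\,dv_+\Big)\\
&+\frac1{2(n-1)}\int_\cU DS(v)\,dv_+ .
\end{align*}
This does not depend on $v$, because $\int DS(v)=(n-1)\int\tr v$ for compactly supported $v$.

Along the flow $\partial_tdv=-S\,dv$, and near $\Sigma$
$$
(\dv-d\tr)\partial_tv=dS+O(\rho^{2\tau}).
$$
Since $S$ is integrable, the integral of this one-form against $\nabla\phi_R$ tends to $0$. Hence
$$
\cF(g(t))=\cF(g(1))-\int_1^t\!\int_\cM S\,dv\,dt' .
$$
On the other hand, taking $v=\tilde u$ in the chart at time $t$ gives
$$
\cF(g(t))=\int_\cM(1-\tilde\chi)\,dv_{g(t)}+\frac1{2(n-1)}\int\tilde\chi S\,dv_++O(\cD).
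$$
The first two terms are non-negative, and the part of the chart with $\rho\ge\rho_1$ has bounded volume. This proves \eqref{core}.
\end{proof}

\section{Convergence and existence of CCE metrics}

We first show that the weak decay in \eqref{collar} suffices for Einstein metrics.

\begin{lemm}\label{boundary}
Let $g$ be a metric on a collar with $h=0$ and $|g-g_+|_9\le C\rho^{1/8}$. After pulling back by a diffeomorphism near $\Sigma$ whose displacement is $O(\rho^{1/16})$, we have $g-g_+\in\rho^aC^{2,\alpha}$ for all $a<n-1$. In particular $g$ is $C^2$ conformally compact with conformal infinity $[\gamma]$.
\end{lemm}

\begin{proof}
Let $\beta=-\dv+\frac12d\tr$ be the Bianchi operator of $g_+$. On $\{r\ge R\}$ we solve $\beta((\exp X)^*g)=0$ for a vector field $X$ vanishing at $r=R$. At $g=g_+$ and $X=0$ the linearization is $\nabla^*\nabla+n-1$. By the maximum principle and Schauder estimates, its Dirichlet problem is invertible from $\rho^{1/16}C^{3,\alpha}$ to $\rho^{1/16}C^{1,\alpha}$, uniformly for large $R$. The norm of $g-g_+$ in $\rho^{1/16}C^9$ on $\{r\ge R\}$ tends to zero as $R\to\infty$. So the implicit function theorem gives $X$.

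The tensor $u=(\exp X)^*g-g_+\in\rho^{1/16}C^{2,\alpha}$ solves an equation $(\Delta_L+2(n-1))u=Q(u)$, with $Q$ at least quadratic in $u,\nabla u,\nabla^2u$. By \cite[Proposition 6.5]{Lee}, if $u\in\rho^aC^0$ and $(\Delta_L+2(n-1))u\in\rho^{a'}C^{0,\alpha}$ with $0<a,a'<n-1$, then $u\in\rho^{a'}C^{2,\alpha}$. Apply this repeatedly to a cut-off of $u$. The last assertion follows because $n-1>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a point $z_0$ far out in the collar, and put $o_j=\Phi_j(z_0)$. By \eqref{collar} and (A3), the geometry near $o_j$ is uniformly bounded for $t\in[j,j+t_0]$. By (A1), the entropy at these times is bounded below on $B_t(o_j,A)$ in terms of $A$. By (A5) and Fubini's theorem, applied to a countable family of pairs $(A,q)$, there are $t_j\in[j,j+t_0]$ such that
\begin{equation}\label{Lq}
\int_{B_{t_j}(o_j,A)}\fr^{-q}\,dv\le C(A,q)\qquad\text{for all }A\text{ and all }q<4 .
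\end{equation}

Consider the points which can be joined to $o_j$ by a path of length less than $A$ on which $\fr>s$. By (A2) these sets have bounded geometry to all orders. Take local Cheeger--Gromov limits, and let $A\to\infty$ and $s\to0$ along a diagonal subsequence. We get a connected manifold $(N,g_\infty)$. The $1$-Lipschitz functions $\fr$ converge to a positive function $\fr_\infty$, and the closed ball of radius $\fr_\infty(y)/2$ about any $y\in N$ is compact. Thus $\dist(y,Z_N)\ge\fr_\infty(y)/2$, and (3) follows from \eqref{Lq} and Fatou's lemma.

By (A2) the flows converge on a backward parabolic neighborhood of each point of $N$. By \eqref{core}, $S$ vanishes on the limit neighborhood. Then $h=0$ by \eqref{evolution}.

The embeddings $\Phi_{t_j}$ subconverge to an embedding of a collar in $N$. Their base points stay at bounded distance from $o_j$: this holds for $t=j$, and we may replace $o_j$ by the base point of the chart at time $t_j$ as follows. Both charts embed the collar $\{\rho<\rho_1\}$ as a neighborhood of the same end, with bounded geometry, and both complements have bounded volume by \eqref{core}. Hence, for a fixed $\rho_2$ small enough, $\Phi_j(\{\rho_2<\rho<\rho_1\})$ has more volume than the complement of $\operatorname{im}\Phi_{t_j}$, and conversely with $j$ and $t_j$ exchanged. If one of these two bands were far from the other, it would lie deep inside the other collar. The opposite band would then lie outside the first collar, which is impossible by volume. So the bands are at bounded distance from each other.

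The limit collar satisfies the hypothesis of Lemma \ref{boundary}, which gives (1). Finally (2) follows from \eqref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $o_j=\Phi_{t_j}(z_0)$. The function $\fr$ is now bounded below, so the preceding construction applies to any sequence of times and gives a complete limit.

Suppose that $[\gamma]$ has a representative with positive scalar curvature. We use the argument of Witten and Yau \cite{WY}. Let $\hat\rho$ be the geodesic defining function of $g_+$ for this representative, and $\hat R$ its scalar curvature. By Lemma \ref{boundary}, the level sets of $\hat\rho$ have $g_\infty$-mean curvature
$$
n-1+\frac{\hat R}{2(n-2)}\hat\rho^2+o(\hat\rho^2).
$$
This exceeds $n-1$ when $\hat\rho$ is small. By Riccati comparison, every point on the inner side of such a level set lies within bounded distance of it. So this inner region is compact, and $g_\infty$ is conformally compact.

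For large $j$ the inner region embeds in $\cM$. We can adjust the embedding near its boundary to agree with $\Phi_{t_j}$ in collar coordinates, and then extend it by $\Phi_{t_j}$. The result is a proper local diffeomorphism $N\to\cM$ which is the identity near $\Sigma$. It is therefore a diffeomorphism.
\end{proof}

\appendix

\section{Evolution equations and estimates for Ricci flows}

Along \eqref{NRF} we have
\begin{equation}\label{evolution}
(\partial_t-\Delta)h=Rm*h+g*h,\qquad(\partial_t-\Delta)S=2|h|^2-2(n-1)S .
\end{equation}
Admissibility is preserved, with constants locally bounded in $t$. Indeed, $S\ge0$ by the maximum principle. The barrier $Ce^{Ct}\rho^{2\tau}$ for $\sum_{j\le k}|\nabla^jh|^2$ gives the decay of $g(t)-g_+$. Finally, extend $\rho$ to a positive function on $\cM$ and integrate the equation for $S$ against $\rho^{-1}(1+(R\rho)^{-1})^{-n-1}$. Letting $R\to\infty$ bounds $\int\rho^{-1}S$.

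For $t\ge1$, a change of variables turns the NRF before time $t$ into a Ricci flow on $[-\frac1{4n},0]$. Its final metric is $g(t)$, and its scalar curvature is at least $-C(n)$. We denote by $\cN(p)\le0$ its pointed Nash entropy at $(p,0)$ and scale $\frac1{10n}$. We use the following results. They hold for complete flows with curvature bounded on compact time intervals \cite[Appendix A]{Bam4}.

\begin{enumerate}[({A}1)]
\item $\vol B(p,A)\le C(n,A)e^{\cN(p)}$ \cite[Theorem 8.1]{Bam1}.

\item Suppose $\cN(p)\ge-Y$ and $\fr(p)\ge s$. On a backward parabolic neighborhood of $p$ of size $c(n,Y)s$, the injectivity radius is bounded below and all derivatives of the curvature are bounded, in a scale invariant way. See \cite[Theorem 6.1]{Bam1}, the backward pseudolocality theorem \cite[Theorem 2.47]{Bam3}, and \cite{Shi}.

\item If a ball has bounded curvature and volume bounded below, the curvature stays bounded on a smaller ball for a definite time \cite{Pe} \cite{Lu}. Initial bounds on its derivatives persist as well \cite[Theorem 3.29]{MT}.

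\item Consider pointed Ricci flows on $[-T_i,0]$, with $T_i\to\infty$, whose Nash entropies at $(p_i,0)$ are at least $-Y$ at all scales up to $T_i/4$. Suppose $\iint|Ric|^2d\nu^i_tdt\to0$. Then a subsequence converges to the constant flow on the completion $X$ of a connected Ricci flat manifold $\cR$, smoothly on $\cR\times(-\infty,0)$. The set $X\setminus\cR$ has Minkowski codimension at least four; in particular its $s$-neighborhood has locally volume $O(s^3)$. The Nash entropies converge \cite[Theorems 2.3--2.5, 2.10, 2.16]{Bam3}. The conjugate heat kernels are bounded by $C(n,Y)|t|^{-n/2}$, and if the limit entropy vanishes at all scales, the curvature radius at $(p_i,0)$ tends to infinity \cite[Theorems 7.1, 10.2]{Bam1}. Backward parabolic neighborhoods of $(p_i,0)$ with bounded curvature converge into $\cR$ \cite[Theorem 9.58]{Bam2}.

\item Suppose that the curvature is bounded and the volume is bounded below on $B(o,1)$ during $[t,t+t_0]$, where $t\ge1$. Then for all $A$ and all $q<4$,
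$$
\int_t^{t+t_0}\!\int_{B_{t'}(o,A)}\fr^{-q}\,dv\,dt'\le C(A,q),
$$
where the constant also depends on these bounds. This is \cite[Theorem 2.28]{Bam3}, combined with the comparison and covering of parabolic neighborhoods in \cite[Corollary 9.6, Theorem 9.11]{Bam1}.
\end{enumerate}

\section{Smoothing almost isometries}

\begin{lemm}\label{smoothing}
Let $\theta\in(0,1)$. Let $\Xi$ be a locally bi-Lipschitz open embedding of part of the collar in $(\cM,g)$, on whose image the geometry of $g$ is bounded to all orders. Let $\Omega$ be an open set such that, for $z\in\Omega$, $\Xi$ is defined on $B(z,10)$ and $|\Xi^*g-g_+|\le d(z)$ there. If $\sup d$ is small, there is a smooth embedding $\Phi$ of $\Omega$ with
$$
|\Phi^*g-g_+|_{10}\le Cd^{1-\theta}.
$$
If $g$ is admissible and $\Xi$ is the identity near $\Sigma$, so is $\Phi$.
\end{lemm}

\begin{proof}
Cover $\Omega$ by balls $B_i$ of a small fixed radius with bounded overlap. Let $y_i$ be harmonic coordinates for $g$ near $\Xi(4B_i)$. The map $y_i\circ\Xi$ is weakly harmonic for $\Xi^*g$. Let $w_i$ be the $g_+$-harmonic map on $4B_i$ with the same boundary values. The difference solves a divergence form equation whose right side is the divergence of a field of size $Cd$. So it is $O(d)$ in both $H^1$ and $L^\infty$.

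On $3B_i$ the map $\Phi_i=y_i^{-1}\circ w_i$ has bounded derivatives of all orders. It lies within $Cd$ of $\Xi$, and $\|\Phi_i^*g-g_+\|_{L^2}\le Cd$. By interpolation, $|\Phi_i^*g-g_+|_{10}\le Cd^{1-\theta}$ on $2B_i$, and two of these maps differ by at most $Cd^{1-\theta}$ in $C^{11}$ on an overlap. The interpolation uses finitely many derivatives. So sufficiently near $\Sigma$ we may take $\Phi_i$ to be the identity instead.

Let $\Phi$ be the center of mass of the $\Phi_i$ with respect to a partition of unity. It satisfies the stated estimate, lies within $Cd$ of $\Xi$, and is injective on balls of a definite radius. If $\Phi(z)=\Phi(z')$, then $\Xi(z')$ is very close to $\Xi(z)$. Since $\Xi$ is an open embedding, $z'$ is close to $z$, and so $z'=z$.
\end{proof}

\begin{thebibliography}{MWYZ}

\bibitem[An]{An} M. Anderson, {\it Einstein metrics with prescribed conformal infinity on 4-manifolds}, Geom. Funct. Anal. 18 (2008).

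\bibitem[ACF]{ACF} L. Andersson, P. Chru\'sciel and H. Friedrich, {\it On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations}, Comm. Math. Phys. 149 (1992).

\bibitem[AD]{AD} L. Andersson and M. Dahl, {\it Scalar curvature rigidity for asymptotically locally hyperbolic manifolds}, Ann. Global Anal. Geom. 16 (1998).

\bibitem[Ba]{Ba} E. Bahuaud, {\it Ricci flow of conformally compact metrics}, arXiv:1011.2999.

\bibitem[BGI]{BGI} E. Bahuaud, C. Guenther and J. Isenberg, {\it Convergence stability for Ricci flow on manifolds with bounded geometry}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem[BMW]{BMW} E. Bahuaud, R. Mazzeo and E. Woolgar, {\it Renormalized volume and the evolution of APEs}, Geom. Flows 1 (2015).

\bibitem[BaW]{BaW} E. Bahuaud and E. Woolgar, {\it Asymptotically hyperbolic normalized Ricci flow and rotational symmetry}, Comm. Anal. Geom. 26 (2018).

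\bibitem[BW]{BW} T. Balehowsky and E. Woolgar, {\it The Ricci flow of asymptotically hyperbolic mass and applications}, arXiv:1110.0765.

\bibitem[Bam1]{Bam1} R. Bamler, {\it Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[Bam2]{Bam2} R. Bamler, {\it Compactness theory of the space of super Ricci flows}, Invent. Math. 233 (2023).

\bibitem[Bam3]{Bam3} R. Bamler, {\it Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem[Bam4]{Bam4} R. Bamler, {\it On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.

\bibitem[Bi]{Bi} O. Biquard, {\it M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).

\bibitem[BG]{BG} J.-P. Bourguignon and P. Gauduchon, {\it Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992).

\bibitem[BF]{BF} H. Bray and F. Finster, {\it Curvature estimates and the positive mass theorem}, Comm. Anal. Geom. 10 (2002).

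\bibitem[CG]{CG} S.-Y. A. Chang and Y. Ge, {\it On the problem of filling by a Poincar\'e--Einstein metric in dimension 4}, preprint (2025).

\bibitem[CDLS]{CDLS} P. Chru\'sciel, E. Delay, J. M. Lee and D. Skinner, {\it Boundary regularity of conformally compact Einstein metrics}, J. Diff. Geom. 69 (2005).

\bibitem[CH]{CH} P. Chru\'sciel and M. Herzlich, {\it The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. 212 (2003).

\bibitem[DKM]{DKM} M. Dahl, K. Kr\"oncke and S. McCormick, {\it A volume-renormalized mass for asymptotically hyperbolic manifolds}, arXiv:2307.06196.

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, {\it Conformal invariants}, Ast\'erisque, hors s\'erie (1985).

\bibitem[GL]{GL} C. R. Graham and J. M. Lee, {\it Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991).

\bibitem[GH]{GH} M. Gursky and Q. Han, {\it Non-existence of Poincar\'e--Einstein manifolds with prescribed conformal infinity}, Geom. Funct. Anal. 27 (2017).

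\bibitem[GS]{GS} M. Gursky and G. Sz\'ekelyhidi, {\it A local existence result for Poincar\'e--Einstein metrics}, Adv. Math. 361 (2020).

\bibitem[Ha]{Ha} R. Hamilton, {\it Non-singular solutions of the Ricci flow on three-manifolds}, Comm. Anal. Geom. 7 (1999).

\bibitem[KY]{KY} K. Kr\"oncke and L. Yudowitz, {\it Dynamical stability and instability of Poincar\'e--Einstein manifolds}, Calc. Var. 64 (2025).

\bibitem[Lee]{Lee} J. M. Lee, {\it Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006).

\bibitem[Li]{Li} G. Li, {\it A Loewner--Nirenberg phenomenon for Ricci flow on compact manifolds with boundary. II}, arXiv:2604.20383.

\bibitem[LY]{LY} H. Li and H. Yin, {\it On stability of the hyperbolic space form under the normalized Ricci flow}, Int. Math. Res. Not. (2010).

\bibitem[Lo]{Lo} J. Loren, {\it Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e--Einstein compactness}, arXiv:2610.18793.

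\bibitem[Lu]{Lu} P. Lu, {\it A local curvature bound in Ricci flow}, Geom. Topol. 14 (2010).

\bibitem[MWYZ]{MWYZ} L. Mazurowski, T. Wang, X. Yao and X. Zhou, {\it A Poincar\'e--Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem[MT]{MT} J. Morgan and G. Tian, {\it Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3 (2007).

\bibitem[Pe]{Pe} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[QSW]{QSW} J. Qing, Y. Shi and J. Wu, {\it Normalized Ricci flows and conformally compact Einstein metrics}, Calc. Var. 46 (2013).

\bibitem[SSS]{SSS} O. Schn\"urer, F. Schulze and M. Simon, {\it Stability of hyperbolic space under Ricci flow}, Comm. Anal. Geom. 19 (2011).

\bibitem[Shi]{Shi} W.-X. Shi, {\it Deforming the metric on complete Riemannian manifolds}, J. Diff. Geom. 30 (1989).

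\bibitem[Wa]{Wa} X. Wang, {\it The mass of asymptotically hyperbolic manifolds}, J. Diff. Geom. 57 (2001).

\bibitem[Wi]{Wi} E. Witten, {\it A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981).

\bibitem[WY]{WY} E. Witten and S.-T. Yau, {\it Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999).

\end{thebibliography}
\end{document}
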